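\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{ThmA}{Theorem \ref{main}}
\newtheorem*{ThmB}{Theorem \ref{twogroups}}
\newtheorem*{ThmC}{Theorem \ref{higher}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\X{\mathfrak X}
\def\g{\mathfrak g}
\def\fa{\mathfrak a}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\cC{\mathcal C}
\def\GL{\mathrm{GL}}
\def\Ue{\mathrm U(1)}
\def\Grb{\mathcal{G}\mathit{rb}}
\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}
\def\rmd{\mathrm d}

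\begin{document}

\begin{center}
{\Large NATURALITY AND SMOOTHNESS\\[2mm] IN HIGHER GEOMETRY}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A gerbe on $n$-manifolds is called natural if it is equivariant under all
local diffeomorphisms. No continuity in the diffeomorphism is required.
We prove that for $n\ge2$ every natural gerbe is the lifting gerbe of a
central extension of Lie groups of $\GL_n(\R)$. The corresponding statement
holds for manifolds with orientations, spin structures or principal bundles,
and it takes the form of an equivalence of bicategories. This is an analogue
for gerbes of the theorem of Epstein and Thurston on natural bundles.

We deduce the same result for gerbes with connection, Jandl gerbes,
2-vector bundles and non-abelian gerbes with compact band. We also show that
it fails for higher gerbes: $n$-manifolds with a principal $\R$-bundle carry
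natural $2n$-gerbes that do not come from the structure group.
\end{abstract}

\tableofcontents

\section{Introduction}

Many higher geometric objects are attached to a manifold by a rule that
involves no choices. Examples are the gerbe of local spin structures of an
oriented manifold and, more generally, the lifting gerbe of a principal bundle
for a central extension of its structure group. In this paper we determine all
such rules for gerbes.

Nikolaus and Schweigert \cite{NS} extend every stack in bicategories from
manifolds to Lie groupoids. In their language a rule of this kind is a single
equivariant object. Let $K$ be a structure group for $n$-manifolds, for instance
$\GL_n(\R)\times G$ for manifolds with a principal $G$-bundle, and let
$\Gamma_K$ be the \'etale groupoid of germs of automorphisms of the standard
$K$-structure on $\R^n$. A \emph{natural} gerbe is a gerbe on $\Gamma_K$.
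Taking the value of a germ at its source defines a Lie functor
$$\ev:\ \Gamma_K\to BK\ .$$
By \cite[theorem 2.16]{NS}, weak equivalences of Lie groupoids induce
equivalences on gerbes. This is what allows one to describe equivariant gerbes
on a homogeneous space by the stabilizer group. The functor $\ev$ is far from
being a weak equivalence, since the stabilizers of $\Gamma_K$ are huge groups of
germs and carry the discrete topology. Our main result says that gerbes cannot
see the difference.

\begin{ThmA}
Let $n\ge 2$, let $K$ be a structure group and let $A$ be an abelian Lie
group. Then the pullback functor
$$\ev^*:\ \Grb_A(BK)\to\Grb_A(\Gamma_K)$$
is an equivalence of bicategories. In particular, natural $A$-gerbes are
classified by the central extensions of Lie groups of $K$ by $A$.
\end{ThmA}

Thus a natural gerbe depends only on first derivatives of coordinate changes,
and it depends on them smoothly. Neither property is assumed.

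For ordinary bundles such statements are classical. Palais and Terng \cite{PT}
proved that natural bundles have finite order, and Epstein and Thurston
\cite{ET} proved that the continuity axiom in their definition is redundant.
Gauge-natural bundles are treated in \cite{Eck,KMS}, and an infinitesimal
version is given in \cite{Ja}. The treatments of higher degrees that we know
build smoothness into the definition. Haefliger's differentiable cohomology uses
cochains that are smooth functions of jets, see \cite{AC}. Freed and Hopkins
\cite{FH} require naturality for all smooth maps, hence for families, and Bunk,
M\"uller and Szabo \cite{BMS} study smooth group actions on gerbes.

Two new difficulties arise for gerbes. The manifold of arrows of $\Gamma_K$ is
not Hausdorff, so a natural gerbe is not a priori given by a cocycle whose
regularity one could examine. Moreover, automatic continuity fails in degree two
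even for simple Lie groups: $K_2(\R)$ is uncountable \cite{Mi}, and
$\mathrm{SL}_n(\R)$ has many discontinuous central extensions. Theorem
\ref{main} shows that none of them extends to the groupoid of all germs.

Section \ref{sec:natural} contains the definitions. In section \ref{sec:appl} we
combine theorem \ref{main} with descent and obtain:

\begin{ThmB}
Let $n\ge2$, and let $\X$ be the stack of principal 2-bundles for a Lie
2-group with discrete $\pi_0$. Then $\ev^*:\X(BK)\to\X(\Gamma_K)$ is an
equivalence of bicategories.
\end{ThmB}

This applies to the examples constructed in \cite{NS}, namely gerbes with
connection, Jandl gerbes and Kapranov-Voevodsky 2-vector bundles, and also to
non-abelian gerbes with compact band. For manifolds without further structure
we find that there are exactly two natural $\Ue$-gerbes.

One might expect a formal reason for these results, valid in all degrees. There
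is none:

\begin{ThmC}
Let $n\ge1$ and $K=\GL_n(\R)\times\R$. There are natural $2n$-gerbes with band
$\Ue$ that are not pulled back from $BK$.
\end{ThmC}

We do not decide what happens for $q$-gerbes with $1<q<2n$. Gerbes in dimension
one, and bands such as the sheaf of 1-forms on which the identity component of
$K$ acts non-trivially, are not covered either.

The proof of theorem \ref{main} occupies sections \ref{sec:p1} -- \ref{sec:p4}.
We first trivialize the gerbe over the translations. We then extract an abstract
central extension of $K$, give it a Lie group structure by restricting to
curves, and finally pass from curves to open sets. Twice we assemble a sequence
of germs into one diffeomorphism, a device familiar from Peetre's theorem and
from \cite{ET,KMS}. The main external input is the smooth perfectness theorem of
Haller, Rybicki and Teichmann \cite{HRT}. Theorem \ref{higher} is proved in
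section \ref{sec:higher}, using Morita's idea \cite{Mo} of applying discontinuous
maps $\R\to\R$ to secondary characteristic classes.

\section{Natural objects on manifolds}\label{sec:natural}

\subsection{Structure groups and their groupoids}

\begin{Definition}
A \emph{structure group} in dimension $n$ is a Lie group $K$ with a submersive
homomorphism $\rho:K\to\GL_n(\R)$ such that $\g:=\ker\rmd\rho$ has an
$\mathrm{Ad}(K)$-invariant complement in the Lie algebra $\mathfrak k$ of $K$.
A \emph{$K$-manifold} is an $n$-manifold with a principal $K$-bundle and a
$\rho$-equivariant bundle map from it to the frame bundle.
\end{Definition}

We fix such a complement and identify it with $\gl_n$. Then
$\mathfrak k=\gl_n\oplus\g$ is a sum of commuting ideals.

\begin{Examples}\mbox{}
\begin{enumerate}
\item The groups $\GL_n(\R)$ and $\GL_n^+(\R)$ describe manifolds and oriented
manifolds. Their double covers describe pin and spin structures.
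\item For any Lie group $G$, the product $K=\GL_n(\R)\times G$ describes
manifolds with a principal $G$-bundle. Spin$^c$ structures are obtained from a
quotient of a product by a central subgroup of order two.
\item An open subgroup of a structure group is a structure group.
\end{enumerate}
\end{Examples}

Every $K$-manifold is locally isomorphic to $\R^n$ with the trivial bundle. The
symmetries of this local model are as follows.

\begin{Definition}
A \emph{local automorphism} is a pair $f=(g,k)$, where $g:W\to W'$ is a
diffeomorphism of open subsets of $\R^n$ and $k:W\to K$ is a smooth map with
$\rho\circ k=\rmd g$. Composition is
$$(g,k)(g',k')=\big(g\circ g',\ (k\circ g')\,k'\big)\ .$$
The germs of local automorphisms, with the sheaf topology, form an \'etale Lie
groupoid $\Gamma=\Gamma_K$ over $\R^n$. The functor $\ev:\Gamma\to BK$ sends the
germ of $(g,k)$ at $x$ to $k(x)$.
\end{Definition}

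For $K=\GL_n(\R)$ this is the Haefliger groupoid. We use the following notation
throughout.
\begin{itemize}
\item $T_a=(x\mapsto x+a,\,1)$ for $a\in\R^n$, and
$L_\kappa=(\rho(\kappa),\kappa)$ for $\kappa\in K$.
\item $D$ is the dilation $L_\kappa$ for $\kappa=\exp(\log 2\cdot\id)$. This
$\kappa$ is central in $K$.
\item $\Delta=L_\delta$ for $\delta=\exp(\log2\cdot\mathrm{diag}(0,1,\dots,1))$.
In coordinates $(t,z)\in\R\times\R^{n-1}$ it acts by $(t,z)\mapsto(t,2z)$.
\item $\Pi$ is the group of germs at $0$ that fix $0$, and $U\subset\Pi$ is the
subgroup with $k(0)=1$. Thus $\Pi=U\rtimes K$.
\end{itemize}

If $k$ is close to $1$, then $k=\exp(\log\rmd g)\,\eta$ with $\eta$ taking
values in $\ker\rho$, and we write $f=\langle g,\eta\rangle$. These pairs obey
the same composition law as the pairs $(g,k)$. If $f$ is $C^1$-close to the
identity on a ball and $\chi$ is a bump function supported there, then
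$$\big\langle\,\id+\chi\,(g-\id),\ \exp(\chi\log\eta)\,\big\rangle$$
is a compactly supported automorphism of $\R^n$. We call it a \emph{cut-off} of
$f$. For $u\in U$, the conjugates $D^muD^{-m}$ converge to the identity in
$C^\infty$ on every ball as $m\to\infty$, and so do their cut-offs.

\subsection{Natural gerbes}

Let $\X$ be a stack in bicategories on manifolds. Gluing over open covers
extends it to non-Hausdorff manifolds, so the bicategory $\X(\Gamma)$ of
equivariant objects is defined as in \cite[section 2.2]{NS}.

\begin{Definition}
A \emph{natural object} of $\X$ on $K$-manifolds is an object of $\X(\Gamma_K)$.
\end{Definition}

By descent along an atlas, a natural object assigns an object of $\X(M)$ to every
$K$-manifold $M$, coherently with respect to open embeddings of $K$-manifolds.
Conversely, every such assignment is a natural object. The definition says
nothing about families of embeddings.

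Let $A$ be an abelian Lie group, written additively, with Lie algebra $\fa$. It
may have any number of components. Let $\Grb_A$ be the stack of $A$-gerbes
\cite[section 4.1]{NS}. Gerbes and bundles on $\R^n$ are trivial, so
$\Grb_A(\Gamma)$ has the following description, up to equivalence.
\begin{itemize}
\item An object $P$ is a central extension of $\Gamma$ by $A$. It consists of a
principal $A$-bundle $P_f$ on the domain of each local automorphism $f$,
compatible with restriction, and an associative, $A$-bilinear, smooth product
$$P_f(g'(x))\times P_{f'}(x)\to P_{ff'}(x)\ .$$
Sections are multiplied by the rule $(ss')(x)=s(g'(x))\,s'(x)$.
\item A 1-morphism is a family of bundle isomorphisms $P_f\to P'_f$ that respects
restrictions and products.
\item A 2-morphism is a smooth function $e:\R^n\to A$ such that the two families
differ by $e\circ g-e$ for every $f=(g,k)$.
\end{itemize}
In the same way, the objects of $\Grb_A(BK)$ are the central extensions of Lie
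groups $A\to\hat K\to K$. The natural gerbe $\ev^*\hat K$ has $P_f=k^*\hat K$. On
a $K$-manifold it is the lifting gerbe of the principal $K$-bundle.

\begin{Theorem}\label{main}
Let $n\ge2$, let $K$ be a structure group and let $A$ be an abelian Lie group.
Then $\ev^*:\Grb_A(BK)\to\Grb_A(\Gamma_K)$ is an equivalence of bicategories.
\end{Theorem}

\begin{Remarks}\mbox{}
\begin{enumerate}
\item A smooth family of $K$-manifolds has a principal $K$-bundle on its total
space. Hence every natural gerbe extends canonically to smooth families.
\item The theorem is false for the subgroupoid generated by the $T_a$ and
$L_\kappa$. Every abstract central extension of $K$ gives a gerbe on it.
\end{enumerate}
\end{Remarks}

The proof is given in sections \ref{sec:p1} -- \ref{sec:p4}. We discuss the
consequences first.

\section{Applications}\label{sec:appl}

\subsection{Principal 2-bundles}

By a \emph{Lie 2-group with discrete $\pi_0$} we mean a group stack on manifolds
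whose sheaf of isomorphism classes is a constant group $Q$, and in which the
automorphisms of the unit are represented by an abelian Lie group $A$. A
principal 2-bundle then has an underlying $Q$-bundle. Principal 2-bundles with a
trivialization of this $Q$-bundle are the same as $A$-gerbes.

\begin{Theorem}\label{twogroups}
Let $n\ge2$, and let $\X$ be the stack of principal 2-bundles for a Lie 2-group
with discrete $\pi_0$. Then $\ev^*:\X(BK)\to\X(\Gamma_K)$ is an equivalence of
bicategories.
\end{Theorem}

\begin{proof}
We begin with $Q$-bundles. A $Q$-bundle on $\Gamma$ is a locally constant functor
$\Gamma\to Q$. Since $\R^n$ is connected, such a functor is trivial on all germs
of compactly supported automorphisms. Using cut-offs, one sees that the germs of
translations, the germs of $L_\kappa$ with $\kappa$ in the identity component,
and the elements of $U$ are products of such germs. Hence the functor comes from
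a unique homomorphism $\pi_0K\to Q$. Morphisms are given by constant functions.
So $\ev^*$ is an equivalence on $Q$-bundles.

All morphisms of principal 2-bundles are invertible. It therefore suffices to
compare the 2-bundles over the $Q$-bundle given by a fixed homomorphism $K\to Q$.
Let $K'$ be its kernel and $Q'$ its image. We apply descent to the coverings of
groupoids
$$Q'/\!/K\to BK\qquad\text{and}\qquad(\R^n\times Q')/\!/\Gamma_K\to\Gamma_K\ ,$$
as in \cite[theorem 7.5]{NS}. Their $(q+1)$-fold fibre products are equivalent to
disjoint unions, indexed by $Q'^{\,q}$, of copies of $BK'$ and of $\Gamma_{K'}$
respectively. On these the $Q$-bundle is trivialized. The two bicategories to be
compared are thus homotopy limits of cosimplicial bicategories whose terms are
products of copies of $\Grb_A(BK')$ and of $\Grb_A(\Gamma_{K'})$. By theorem
\ref{main} for $K'$, the functor $\ev^*$ is an equivalence on each term.
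\end{proof}

\begin{Examples}\mbox{}
\begin{enumerate}
\item For Jandl gerbes without connection, $Q=\Z/2$ acts on $A=\Ue$ by inversion.
\item For Kapranov-Voevodsky 2-vector bundles of rank $r$ and their invertible
morphisms, $Q$ is the symmetric group and $A=(\mathbb C^\times)^r$.
\item For non-abelian gerbes whose band is a compact Lie group $G$, we have
$Q=\mathrm{Out}(G)$, and $A$ is the centre of $G$.
\end{enumerate}
\end{Examples}

\subsection{Gerbes with connection}

\begin{Corollary}
For $n\ge2$, the functor $\ev^*$ is an equivalence for the stacks of gerbes with
connection and of Jandl gerbes with connection.
\end{Corollary}

\begin{proof}
The curvature of a natural object is a 3-form on $\R^n$ that is preserved up to
sign by $D$. Such a form vanishes. Objects over $BK$ are flat as well, since their
curvature is a form on a point. Flat gerbes and flat Jandl gerbes are the
principal 2-bundles for which $A$ is $\Ue$ with the discrete topology and $Q$ is
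trivial or $\Z/2$. So theorem \ref{twogroups} applies.
\end{proof}

\subsection{Manifolds without further structure}

\begin{Corollary}
For $n\ge2$ there are exactly two natural $\Ue$-gerbes on $n$-manifolds, up to
isomorphism. They are the trivial gerbe and the gerbe of local pin$^c$ structures.
\end{Corollary}

\begin{proof}
Central extensions of Lie groups are classified by differentiable cohomology
\cite{Br}. For $K=\GL_n(\R)$ the exponential sequence reads
$$H^2_{\rm diff}(K,\R)\to H^2_{\rm diff}(K,\Ue)\to H^3(B\mathrm O(n),\Z)
\to H^3_{\rm diff}(K,\R)\ .$$
By van Est's theorem, the first group is the space of $\mathrm O(n)$-invariant
alternating 2-forms on symmetric matrices, which is zero. The third group is
$\Z/2$, generated by $W_3$, and the last one is torsion free.
\end{proof}

\subsection{Higher gerbes}

Natural $q$-gerbes with band $\Ue$ are classified by the cohomology group
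$H^{q+1}(\Gamma_K,\underline{\Ue})$ of the sheaf of smooth $\Ue$-valued
functions. Theorem \ref{main} computes it for $q=1$. The following result is
proved in section \ref{sec:higher}.

\begin{Theorem}\label{higher}
Let $n\ge1$ and $K=\GL_n(\R)\times\R$. Then
$$\ev^*:\ H^{2n+1}(BK,\underline{\Ue})\to H^{2n+1}(\Gamma_K,\underline{\Ue})$$
is not surjective.
\end{Theorem}

\section{Proof of theorem \ref{main}, part 1: Translations}\label{sec:p1}

From now on, group homology and cohomology refer to abstract groups. For a
torsion free abelian group $T$ we use that $H_q(T,\Z)=\Lambda^qT$.

Let $B$ be a point or an open interval, and let $T=\R^m$ act on $B\times\R^m$ by
translations. Put
$$\cC=C^\infty(B\times\R^m,A)\ ,\qquad\cC_0=C^\infty(B,A)\ ,\qquad
\mathcal M=\cC/\cC_0\ .$$
The exponential map of $A$ identifies $\mathcal M$ with
$C^\infty(B\times\R^m,\fa)/C^\infty(B,\fa)$.

\begin{Lemma}\label{transl}\mbox{}
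\begin{enumerate}
\item[(i)] For $q\ge0$, the connecting homomorphism embeds $H^q(T,\mathcal M)$
into $\Hom\big(\Lambda^{q+1}T,C^\infty(B,\fa)\big)$.
\item[(ii)] A class in $H^1(T,\mathcal M)$ vanishes if its image in
$H^2(T,\cC_0)$ is represented by a symmetric cocycle.
\item[(iii)] Let $c:B\times\R^m\to A$ be any function such that
$c(t,z+a)-c(t,z)$ is smooth for each $a\in T$. Then, up to a smooth function,
$$c(t,z)=b(t,z)+e(t)\ ,$$
where $b$ is additive in $z$ and is smooth in $t$ for each fixed $z$.
\end{enumerate}
\end{Lemma}

Part (iii) is a version with a parameter of a theorem of de Bruijn \cite{dB}.

\begin{proof}
(i) The subgroup $\Z^m$ acts freely and properly, so
$C^\infty(B\times\R^m,\fa)$ has no higher $\Z^m$-cohomology. Its $T$-cohomology is
therefore the $T/\Z^m$-cohomology of $C^\infty(B\times\R^m/\Z^m,\fa)$. This module
is the sum of $C^\infty(B,\fa)$ and the functions with mean zero on each torus. If
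$a$ is a Diophantine vector, Fourier series show that $T_a-1$ is invertible on the
second summand. Since $T_a$ acts trivially on cohomology, this summand is acyclic.
Hence
$$H^q\big(T,C^\infty(B,\fa)\big)\to H^q\big(T,C^\infty(B\times\R^m,\fa)\big)$$
is onto for all $q$, and the connecting homomorphism is injective.

(ii) Let $\beta:\Lambda^2T\to C^\infty(B,\fa)$ be the image of the class under the
embedding in (i). The hypothesis says that $\exp\circ\beta=0$. The group
$\Lambda^2T$ is divisible and the kernel of $\exp$ is a lattice, so $\beta=0$.

(iii) The differences of $c$ form a 1-cocycle with values in $\cC$. Its image in
$H^1(T,\mathcal M)$ maps to zero in $H^2(T,\cC_0)$, so it vanishes by (ii). After
subtracting a smooth function from $c$, the cocycle is thus a homomorphism
$a\mapsto b(\cdot,a)\in\cC_0$. Then $c-b$ does not depend on $z$.
\end{proof}

Let $H=\R^n\rtimes\Z$ be the group generated by the $T_a$ and $D$.

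\begin{Lemma}\label{homothety}
The projection $H\to\Z$ is an isomorphism on integral homology, and it induces
isomorphisms $H^q(\Z,A)\cong H^q\big(H,C^\infty(\R^n,A)\big)$.
\end{Lemma}

\begin{proof}
For $q\ge1$, the element $D$ acts by $2^q$ on the rational vector space
$\Lambda^q\R^n$, so $D-1$ is invertible. This gives the first claim. By lemma
\ref{transl}(i), with $B$ a point, $D$ acts on the real vector space
$H^q(\R^n,\mathcal M)$ by a scalar different from $1$, for all $q\ge0$. Hence
$H^*(H,\mathcal M)=0$, which gives the second claim.
\end{proof}

We now fix a natural gerbe $P$.

\begin{Proposition}\label{affine}
There are global smooth sections $\tilde T_a$ of $P_{T_a}$ with
$\tilde T_a\tilde T_b=\tilde T_{a+b}$, such that each $P_{L_\kappa}$ has a global
smooth section $s$ with $s\,\tilde T_a=\tilde T_{\rho(\kappa)a}\,s$ for all $a$.
\end{Proposition}

\begin{proof}
The global smooth sections of the bundles $P_h$, $h\in H$, form an extension of
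$H$ by $C^\infty(\R^n,A)$. By lemma \ref{homothety} it has a splitting
$h\mapsto\tilde h$. The element $L_\kappa$ normalizes $H$. For any global smooth
section $s$ of $P_{L_\kappa}$, the map
$h\mapsto s^{-1}\,\widetilde{L_\kappa hL_\kappa^{-1}}\,s$ is a second splitting.
It differs from the first by a 1-cocycle, and changing $s$ changes this cocycle by
an arbitrary coboundary. By lemma \ref{homothety} we can make it vanish on the
translations.
\end{proof}

Let $E$ be the central extension of $\Pi$ by $A$ obtained by restricting $P$ to
the stabilizer of $0$. We move an element $p\in P_f(x)$ to the origin by setting
\begin{equation}\label{bracket}
[p]:=\tilde T_{g(x)}(0)^{-1}\cdot p\cdot\tilde T_x(0)\ \in E\ .
\end{equation}
This map is multiplicative and $A$-equivariant. We have $[\tilde T_a(x)]=1$, and
for the section $s$ of $P_{L_\kappa}$ in proposition \ref{affine} the value
$[s(x)]$ does not depend on $x$.

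\section{Proof of theorem \ref{main}, part 2: Germs tangent to the identity}
\label{sec:p2}

In this section we show that $E$ splits canonically over $U$. We use a standard
fact, which also underlies Sternberg's linearization theorem \cite{St}: an infinite
composition $f_0f_1f_2\cdots$ converges in $C^\infty$ if, for every $r$, the
$C^r$-distances from $f_m$ to the identity are summable.

\subsection{Commutators}

For groups of diffeomorphisms, results like the next one go back to
\cite{Se,Fu}.

\begin{Lemma}\label{abel}
Let $D$ act on the abelianization $U^{\rm ab}$ by conjugation. Then $D-1$ is
bijective.
\end{Lemma}

\begin{proof}
Let $U_m$ consist of the germs $\langle g,\eta\rangle$ with
$g-\id=O(|x|^{m+1})$ and $\log\eta=O(|x|^m)$, so that $U=U_1$. The quotient
$U/U_3$ is a simply connected nilpotent Lie group. Its abelianization is a vector
space on which $D$ has eigenvalues in $\{1/2,1/4\}$. It thus suffices to show that
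$U_3\subset[U,U]$.

The group $V_m=U_m/U_{m+1}$ is the sum of the homogeneous vector fields with
coefficients of degree $m+1$ and the homogeneous $\g$-valued polynomials of degree
$m$. Up to sign, group commutators induce the Lie bracket. Let
$\mathcal E=\sum x_i\partial_i$. For a scalar polynomial $\varphi$ of degree $m$, a
vector field $Y\in V_m$ and a $\g$-valued $\psi\in V_m$, we have
\begin{gather*}
[x_i\mathcal E,\varphi\mathcal E]=(m-1)\,x_i\varphi\,\mathcal E\ ,\qquad
[x_i\mathcal E,Y]=m\,x_iY-Y(x_i)\,\mathcal E\ ,\\
[x_i\mathcal E,\psi]=m\,x_i\psi\ .
\end{gather*}
Hence $\sum_i[x_i\mathcal E,V_m]=V_{m+1}$ for $m\ge2$. Choose $p_i\in U$
representing $x_i\mathcal E\in V_1$. Given $u\in U_3$, we can solve
$u=\prod_{i=1}^n[p_i,w_i]$ order by order for formal power series $w_i$. By Borel's
theorem these are the Taylor series of elements of $U_2$. We may therefore assume
that $u$ is infinitely tangent to the identity.

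Let $p(x)=x/\sqrt{1+|x|^2}$, regarded as the element $\langle p,1\rangle$ of $U$.
In the coordinates $\tau=|x|^{-2}$ and $x/|x|$ it is the shift
$\tau\mapsto\tau+1$. A germ is infinitely tangent to the identity precisely if its
difference from the identity, with all derivatives, decays faster than any power of
$\tau$. So with $u_m=p^{-m}up^m$, the product $w=u_0u_1u_2\cdots$ converges to a
germ of the same kind. It satisfies $w=u\,p^{-1}wp$, so $u$ is a commutator in $U$.
\end{proof}

We need the following result of Haller, Rybicki and Teichmann
\cite[proposition 4]{HRT}. Let $n\ge2$ and $N=6(n+1)$, and let $W,W'\subset\R^n$
be open with $\overline W\subset W'$. Then there are complete vector fields
$X_1,\dots,X_N$ supported in $W'$, which can be chosen arbitrarily
$C^\infty$-small, and smooth maps $\sigma_i$ from a neighbourhood of the identity
in $\mathrm{Diff}_c(W)$ to $\mathrm{Diff}_c(W')$, such that $\sigma_i(\id)=\id$ and
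$$g=[\sigma_1(g),\exp X_1]\cdots[\sigma_N(g),\exp X_N]\ .$$

\begin{Lemma}\label{small}
Let $h_m$ be automorphisms of $\R^n$ that are supported in
$R=\{\frac14\le|x|\le1\}$ and converge to the identity in $C^\infty$. For large
$m$, one can write $h_m$ as a product of a fixed number of commutators whose
entries are supported in $R'=\{\frac18\le|x|\le2\}$ and converge to the identity in
$C^\infty$.
\end{Lemma}

\begin{proof}
Write $h_m=\langle g_m,1\rangle\langle\id,\eta_m\rangle$. For the first factor,
apply the result just quoted, letting the $X_i$ tend to zero sufficiently slowly as
$m\to\infty$.

The second factor is a product of $\dim\g$ terms
$\langle\id,\exp(\varphi_mY)\rangle$, where $Y$ runs through a basis of $\g$ and
the functions $\varphi_m$ are supported in $R$ and tend to $0$. Choose
$\varepsilon_m\to0$ such that $\varphi_m/\varepsilon_m\to0$ in $C^\infty$, and a
function $\chi$ supported in $R'$ that equals $x_1$ near $R$. Put
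$$b_m=\big\langle x+\varepsilon_m^{-1}\varphi_m(x)e_1,\,1\big\rangle\ ,\qquad
c_m=\big\langle\id,\,\exp(\varepsilon_m\chi Y)\big\rangle\ .$$
For large $m$ we have $b_m^{-1}c_mb_mc_m^{-1}=\langle\id,\exp(\varphi_mY)\rangle$.
\end{proof}

\subsection{The canonical splitting}

For $j\ge1$ let $p_j=4^{-j}e_1$ and $\iota_j=T_{p_j}D^{-2j-4}\in H$. The images
under the $\iota_j$ of the ball of radius $3$ are disjoint. They lie in the
half-space $x_1>0$ and converge to the origin.

\begin{Definition}
Let $v_m$ be automorphisms that are supported in the ball of radius $2$ and converge
to the identity in $C^\infty$. If $m_j$ grows fast enough, then
$$V=\prod_j\iota_j\,v_{m_j}\,\iota_j^{-1}$$
converges in $C^\infty$ to an automorphism of $\R^n$, which is the identity on
$\{x_1\le0\}$. We call $V$ a \emph{packing} of the sequence.
\end{Definition}

\begin{Lemma}\label{schur}
Let $u_1,\dots,u_{2r}\in U$ satisfy $\prod_i[u_{2i-1},u_{2i}]=1$. Then any lifts
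$\tilde u_i\in E$ satisfy the same relation.
\end{Lemma}

\begin{proof}
The product of the commutators of the lifts is an element $a\in A$. Since the
extension is central, $a$ does not depend on the lifts. It is also unchanged if all
$u_i$ are conjugated by the same arrow of $\Gamma$.

Let $v_{i,m}$ be a cut-off of $D^mu_iD^{-m}$, for a bump function that is supported
in the unit ball and equals $1$ on the ball of radius $\frac12$. For large $m$, the
product $h_m=\prod_i[v_{2i-1,m},v_{2i,m}]$ is supported in $R$, and it converges to
the identity. Applying lemma \ref{small} to $h_m^{-1}$, we find further sequences
$v_{i,m}$, $2r<i\le2r'$, which are trivial near $0$, converge to the identity and
satisfy
$$\prod_{i=1}^{r'}[v_{2i-1,m},v_{2i,m}]=1\qquad\text{on all of }\R^n\ .$$

Let $V_i$ be packings of these $2r'$ sequences along a common subsequence. They
satisfy the same relation. Choose global smooth sections $s_i$ of $P_{V_i}$. Then
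$\prod_i[s_{2i-1},s_{2i}]$ is a smooth section over the identity, i.e.\ a smooth
function $\varphi:\R^n\to A$. At $p_j$, the germs of $V_1,\dots,V_{2r}$ are
simultaneous conjugates of the $u_i$, and the other germs are trivial. So
$\varphi(p_j)=a$. On $\{x_1<0\}$ all germs are trivial, so $\varphi=0$ there.
Continuity at the origin gives $a=0$.
\end{proof}

\begin{Proposition}\label{split}
There is a unique splitting $\sigma:U\to E$ that commutes with conjugation by $D$.
Its image is normal in $E$.
\end{Proposition}

\begin{proof}
Let $\Sigma=U\rtimes\langle D\rangle\subset\Pi$. By lemma \ref{abel} and the Wang
sequence, $H_1(\Sigma)=\Z$ and $H_2(U)\to H_2(\Sigma)$ is onto. Classes in $H_2(U)$
are represented by relations among commutators, and lemma \ref{schur} says that the
extension class of $E$ vanishes on them. By the universal coefficient theorem, $E$
splits over $\Sigma$. This proves existence.

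Two such splittings differ by a $D$-invariant homomorphism $U^{\rm ab}\to A$, which
is zero by lemma \ref{abel}. The group $\Pi$ acts on $E$ by conjugation, and each
$L_\kappa$ commutes with $D$. By uniqueness, $L_\kappa$ preserves $\sigma(U)$. As
$\Pi=U\rtimes K$, the subgroup $\sigma(U)$ is normal.
\end{proof}

We obtain an abstract central extension
$$\hat K:=E/\sigma(U)$$
of $K$ by $A$. From now on, $[p]$ denotes the image of \eqref{bracket} in $\hat K$.
The map $p\mapsto[p]$ is multiplicative, and it identifies $P_f(x)$ with the fibre
of $\hat K$ over $k(x)$. It remains to make $\hat K$ a Lie group in such a way that
these identifications are smooth in $x$.

\section{Proof of theorem \ref{main}, part 3: Smoothness along curves}
\label{sec:p3}

\subsection{Lifts along a regular curve}

Let $\gamma$ be a regular curve in $\R^n$, i.e.\ a smooth curve with nowhere
vanishing velocity, and let $\kappa$ be a smooth curve in $K$. Locally there is an
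$f=(g,k)$ with $k\circ\gamma=\kappa$. Indeed, define $g$ on the curve by integrating
$\rho(\kappa)\dot\gamma$, and extend it by
$g(\gamma(t)+z)=g(\gamma(t))+\rho(\kappa(t))z$ for $z$ in a transversal hyperplane.
Since $\rho$ is a submersion, $\kappa$ extends to a lift $k$ of $\rmd g$.

\begin{Definition}
A map $\hat\kappa$ to $\hat K$ that lifts $\kappa$ is \emph{smooth along $\gamma$}
if locally $\hat\kappa=[s\circ\gamma]$, for some $f$ with $k\circ\gamma=\kappa$ and
some smooth section $s$ of $P_f$.
\end{Definition}

\begin{Lemma}\label{indepf}
Two lifts of $\kappa$ that are smooth along $\gamma$ differ by a smooth $A$-valued
function.
\end{Lemma}

\begin{proof}
Suppose that the lifts come from $f$ and $f'$. The curves $g\circ\gamma$ and
$g'\circ\gamma$ have the same velocity, so after a translation they agree. Then
$e=f^{-1}f'$ fixes $\gamma$ pointwise, and its $K$-component is $1$ along $\gamma$.
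We have to find a smooth section of $P_e$ with value $1\in\hat K$ along $\gamma$.
This problem is invariant under conjugation, so we may assume that $\gamma(t)=te_1$
and work near $0$.

In the coordinates $(t,z)$ we have $e=\langle\id+O(|z|^2),\,1+O(|z|)\rangle$. On a
fixed neighbourhood of $0$, the conjugates $e_m=\Delta^me\Delta^{-m}$ therefore
differ from the identity by $O(2^{-m})$ in every $C^r$-norm. The product
$w=e_0e_1e_2\cdots$ converges. It fixes the axis pointwise, has $K$-component $1$
there, and satisfies $e=w\Delta w^{-1}\Delta^{-1}$. Take the commutator of a smooth
section of $P_w$ and one of $P_\Delta$. Its value at a point of the axis is the
commutator of an element of $A$ with an element of $\hat K$, which is $1$.
\end{proof}

The following rules come from the definition and from the properties of
\eqref{bracket}.
\begin{enumerate}
\item[(R1)] Smoothness along $\gamma$ depends only on the velocity
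$v=\dot\gamma$. We also call it smoothness along $v$.
\item[(R2)] If $\hat\kappa$ is smooth along $v$ and $\hat\lambda$ is smooth along
$\rho(\kappa)v$, then $\hat\lambda\hat\kappa$ is smooth along $v$, and
$\hat\kappa^{-1}$ is smooth along $\rho(\kappa)v$.
\item[(R3)] If $\hat\kappa$ is smooth along $\gamma$ and $h$ is a local
diffeomorphism of $\R$, then $\hat\kappa\circ h$ is smooth along $\gamma\circ h$.
\item[(R4)] Constant maps are smooth along every regular curve.
\end{enumerate}

\subsection{Independence of the curve}

To compare different curves we use shears. For $w\in\R^n$ and a linear form $\xi$,
let $w\otimes\xi\in\gl_n$ be the map $x\mapsto\xi(x)w$.

\begin{Lemma}\label{shear}
Let $Y=w\otimes\xi\ne0$ with $\xi(w)=0$. There is a homomorphism
$\sigma_Y:\R\to\hat K$ lifting $t\mapsto\exp(tY)$ such that $\sigma_Y\circ\varphi$
is smooth along $v$, for every smooth function $\varphi$ and every $v$ with
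$\xi(v)\ne0$.
\end{Lemma}

\begin{proof}
Choose linear coordinates $(t,z)$ with $t=\xi(x)$, and form $\Delta=L_\delta$ in
these coordinates. Then $\mathrm{Ad}(\delta)Y=2Y$. By lemma \ref{homothety}, the
group $\R\rtimes\Z$ has the homology of $\Z$, so the pullback of $\hat K$ along
$(t,m)\mapsto\exp(tY)\delta^m$ splits. This gives a homomorphism $\sigma_Y$ such
that conjugation by $\delta$ sends $\sigma_Y(t)$ to $\sigma_Y(2t)$.

For $F\in C^\infty(\R)$, consider the automorphism $f_F=(g_F,k_F)$ with
$$g_F(t,z)=(t,\,z+F(t)w)\ ,\qquad k_F(t,z)=\exp(\dot F(t)Y)\ .$$
For a global smooth section $s$ of $P_{f_F}$, write
$[s(t,z)]=\sigma_Y(\dot F(t))\cdot c_F(t,z)$. The function $c_F:\R^n\to A$ is well
defined modulo smooth functions, a relation we denote by $\equiv$. The automorphism
$f_F$ commutes with translations in $z$, and
$f_Ff_F=f_{2F}=\Delta f_F\Delta^{-1}$. Hence
$$c_F(t,z+a)\equiv c_F(t,z)\ ,\qquad c_{2F}\equiv c_F\circ g_F+c_F\ ,\qquad
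c_{2F}(t,2z)\equiv c_F(t,z)\ .$$
By the first relation and lemma \ref{transl}(iii), we have
$c_F\equiv b(t,z)+e(t)$ with $b$ additive in $z$. The other two relations then say
that
$$b(t,3z)+b(t,F(t)w)+e(t)$$
is smooth. Subtracting its restriction to $z=0$ shows that $b$ is smooth, and it
follows that $e$ is smooth. Thus $c_F\equiv0$, and $\sigma_Y(\dot F(\xi(x)))$ is the
value of a smooth section of $P_{f_F}$. If $\xi(\dot\gamma)\ne0$, then every
$\varphi$ is locally of the form $\dot F\circ\xi\circ\gamma$.
\end{proof}

\begin{Proposition}\label{indepcurve}
A lift that is smooth along one regular curve is smooth along every regular curve.
\end{Proposition}

\begin{proof}
Let $v,v'$ be two velocities, and work near a parameter $t_0$. By lemma
\ref{indepf}, it suffices to find one lift of $\kappa$ that is smooth along both.
Let $S$ and $Z$ be the connected subgroups of $K$ with Lie algebras $\fsl_n$ and
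$\R\,\id\oplus\g$.

Suppose first that $\kappa$ is a curve in $S$. By (R2) and (R4) we may assume that
$\kappa(t_0)=1$. The nilpotent elements $w\otimes\xi$ span $\fsl_n$, and those with
$\xi(v(t_0))\ne0$ and $\xi(v'(t_0))\neq0$ are dense among them. Choose a basis $Y_j$
of $\fsl_n$ of this kind and write $\kappa=\prod_j\exp(\varphi_jY_j)$ with
$\varphi_j(t_0)=0$. By lemma \ref{shear} and (R2), the lift
$\prod_j\sigma_{Y_j}(\varphi_j)$ is smooth along $v$ and along $v'$.

Next let $\kappa$ be a curve in $Z$, and let $\hat\kappa$ be smooth along $v$. Since
$n\ge2$, there is a curve $\lambda$ in $S$ with $\rho(\lambda)v=v'$. By the first
case, it has a lift $\hat\lambda$ that is smooth along all regular curves. By (R2),
the product $\hat\lambda\hat\kappa\hat\lambda^{-1}$ is smooth along $v'$. The groups
$S$ and $Z$ commute and $S$ is perfect, so their preimages in $\hat K$ commute.
Hence this product equals $\hat\kappa$.

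A general curve is locally the product of a constant, a curve in $S$ and a curve
in $Z$.
\end{proof}

We call such lifts \emph{admissible}. They include the constants, and they are
closed under products, inverses and reparametrization by local diffeomorphisms.

\subsection{The Lie group structure}

\begin{Lemma}\label{oneparam}
For every $Y\in\mathfrak k$ there is a homomorphism $\tau_Y:\R\to\hat K$ lifting
$t\mapsto\exp(tY)$ such that $\tau_Y\circ\varphi$ is admissible for every smooth
function $\varphi$.
\end{Lemma}

\begin{proof}
The admissible lifts of $t\mapsto\exp(tY)$ are the sections of a principal
$A$-bundle on $\R$, so there is a global one, say $\tau$. Define $a(t,u)\in A$ by
$\tau(t)\tau(u)=\tau(t+u)\cdot a(t,u)$. By lemma \ref{indepf}, the cocycle $a$ is
smooth in each variable separately. The form $a(t,u)-a(u,t)$ is biadditive and
alternating, so it vanishes on $\Q\times\Q$. Being separately continuous, it
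vanishes everywhere.

The cocycle identity
$$a(t,u)+a(t+u,u')-a(t,u+u')=a(u,u')$$
says that $u\mapsto a(\cdot,u)$ is a 1-cocycle with values in $C^\infty(\R,A)/A$,
whose image in $H^2(\R,A)$ is represented by $a$. By lemma \ref{transl}(ii) it is a
coboundary. After multiplying $\tau$ by a smooth function, $a(t,u)$ is therefore
independent of $t$. Normalizing $\tau(0)=1$, we get $a(t,u)=a(0,u)=0$. So $\tau$ is
a homomorphism.

Locally, $\varphi(t)+ct$ is a diffeomorphism for large $c$. Hence
$\tau(\varphi(t))=\tau(\varphi(t)+ct)\,\tau(-ct)$ is admissible.
\end{proof}

\begin{Proposition}\label{lie}
The group $\hat K$ is a central extension of Lie groups of $K$ by $A$, in such a way
that its smooth curves are precisely the admissible lifts.
\end{Proposition}

\begin{proof}
Choose a basis $Y_j$ of $\mathfrak k$. On a neighbourhood of $1\in K$, define a
section of $\hat K$ by
$$\prod_j\exp(t_jY_j)\ \mapsto\ \prod_j\tau_{Y_j}(t_j)\ .$$
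By lemma \ref{oneparam}, this section and its left translates send all smooth curves
to admissible lifts. We use them as local trivializations of $\hat K\to K$. In these
trivializations, the transition functions, the multiplication and the inversion are
described by $A$-valued functions on open subsets of $K$ or $K\times K$. By lemma
\ref{indepf}, these functions are smooth along all smooth curves. They are smooth by
Boman's theorem \cite{Bo}.
\end{proof}

\section{Proof of theorem \ref{main}, part 4: From curves to open sets}
\label{sec:p4}

Let $s$ be a smooth section of $P_f$, and let $\hat k$ be a smooth lift of $k$ to
the Lie group $\hat K$. Both exist on any contractible open subset of the domain of
$f$. Write
$$[s]=\hat k\cdot c_f\ .$$
The $A$-valued function $c_f$ is well defined modulo smooth functions, and
\begin{equation}\label{cocycle}
c_{ff'}\equiv c_f\circ g'+c_{f'}\ .
\end{equation}
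We have $c_f\equiv0$ for $f=T_a$ and for $f=L_\kappa$. By proposition \ref{lie},
every $c_f$ is smooth along all regular curves. We must show that $c_f$ is smooth.
Boman's theorem does not apply here, since it also requires curves with vanishing
velocity.

\subsection{Plane waves}

\begin{Definition}
A \emph{plane wave} is a local automorphism that is defined on $\xi^{-1}(B)$, for a
linear form $\xi\ne0$ and an open interval $B$, and commutes with $T_a$ for all
$a\in\ker\xi$.
\end{Definition}

\begin{Lemma}\label{wave}
If $f$ is a plane wave, then $c_f$ is smooth.
\end{Lemma}

\begin{proof}
Use coordinates $(t,z)$ with $t=\xi(x)$. By \eqref{cocycle} and lemma
\ref{transl}(iii), we may assume that $c_f=b(t,z)+e(t)$. Restriction to $z=0$ shows
that $e$ is smooth. The homomorphism $b(t,\cdot)$ is smooth along lines, so
$b(t,z)=\exp(\beta(t)z)$ for a linear map $\beta(t):\R^{n-1}\to\fa$.

For each $z$ this is smooth in $t$, and we claim that $\beta$ is smooth. The identity
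component of $A$ is a product of lines and circles, and for a line the claim is
clear. For a circle, dominated convergence shows that
$$\int \mathrm e^{\,\mathrm i(\beta(t)-\beta(t_0))z}\,\mathrm e^{-|z|^2}\rmd z
=\mathrm{const}\cdot\mathrm e^{-|\beta(t)-\beta(t_0)|^2/4}$$
is continuous in $t$. So $\beta$ is continuous, and $\beta(t)z$ is a continuous lift
of a smooth curve.
\end{proof}

\begin{Lemma}\label{reduce}
Let $f$ be defined near $0$, and let $\ell$ be a line through $0$. There is a local
automorphism $e$ near $0$ that fixes $\ell$ pointwise, has $K$-component $1$ on
$\ell$, and satisfies $c_e\equiv c_f$ near $0$.
\end{Lemma}

\begin{proof}
Let $\ell=\R v$. After composing $f$ with some $T_a$ and $L_\kappa$, we have $g(0)=0$
and $k(0)=1$. Choose a basis $Y_1,\dots,Y_d$ of $\mathfrak k$ consisting of elements
of $\g$ and of elements $w\otimes\xi$ with $\xi(v)\ne0$. Write
$k(tv)=\prod_j\exp(\varphi_j(t)Y_j)$ with $\varphi_j(0)=0$.

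For $Y=w\otimes\xi$, the matrix $\rho(\exp(uY))-1$ is a multiple of $Y$. So for every
smooth $\psi$ there is a plane wave fixing $0$ of the form
$$\big(x+\Psi(\xi(x))\,w,\ \exp(\psi(\xi(x))\,Y)\big)\ .$$
For $Y\in\g$ the same holds with $w=0$ and any $\xi$ with $\xi(v)\ne0$. Along a curve
through $0$ with initial velocity $v$, the function $\psi\circ\xi$ can be prescribed
near $0$. Starting with $j=d$, we therefore find a product $f'$ of $d$ plane waves
fixing $0$ with $k'(tv)=k(tv)$. Then $g'=g$ on $\ell$. By lemma \ref{wave} and
\eqref{cocycle}, $e=f'^{-1}f$ has the required properties.
\end{proof}

\subsection{A second packing argument}

\begin{Proposition}\label{smooth}
The function $c_f$ is smooth for every local automorphism $f$.
\end{Proposition}

\begin{proof}
Since $c_f$ is smooth along lines, the derivatives $\partial_i^rc_f$ exist at every
point. We claim that they are continuous, for all $r\ge0$ and all $i$. This suffices.
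Indeed, $c_f$ then lifts locally to a continuous $\fa$-valued function, the
$\partial_i^rc_f$ are its distributional derivatives, and elliptic regularity for the
operators $\sum_i\partial_i^{2r}$ shows that it is smooth.

We prove continuity of $\partial_1^rc_f$ at $0$; other points and directions are
reduced to this case by affine maps. By lemma \ref{reduce} we may replace $f$ by an
$e$ that fixes the first axis pointwise and has $K$-component $1$ there. Let $x_i$ be
any sequence converging to $0$. It is enough to find a subsequence along which
$\partial_1^rc_e(x_i)$ converges to $\partial_1^rc_e(0)$.

As in the proof of lemma \ref{indepf}, the conjugates $\Delta^me\Delta^{-m}$ converge
to the identity on a fixed ball around $0$. Let $V$ be a packing of their cut-offs.
Near $p_j$ we have $V=\alpha_je\alpha_j^{-1}$, where $\alpha_j=\iota_j\Delta^{m_j}$ is
affine. By \eqref{cocycle}, the function
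$$\psi_j=c_e-c_V\circ\alpha_j$$
is smooth near $0$. The linear part of $\alpha_j$ multiplies $e_1$ by a number
$\theta_j\in(0,1)$. So near $0$ we have
\begin{equation}\label{compare}
\partial_1^rc_e=\partial_1^r\psi_j+\theta_j^r\,(\partial_1^rc_V)\circ\alpha_j\ .
\end{equation}

Choose bump functions $\chi_j$ with disjoint supports in $(0,\infty)$ and with
$\chi_j=1$ near $4^{-j}$. Now choose $i_j$ so large that
$\partial_1^r\psi_j(x_{i_j})-\partial_1^r\psi_j(0)$ tends to $0$, and that the points
$q_j=\alpha_j(x_{i_j})$ are close enough to $p_j$ for
$$\gamma(t)=te_1+\sum_j\chi_j(t)\,(q_j-p_j)$$
to be a regular curve. The function $c_V(\gamma(t))-c_V(te_1)$ is then smooth, and it
vanishes for $t\le0$. Its $r$-th derivative at $t=4^{-j}$ is
$\partial_1^rc_V(q_j)-\partial_1^rc_V(p_j)$, which therefore tends to $0$. By
\eqref{compare}, $\partial_1^rc_e(x_{i_j})$ converges to $\partial_1^rc_e(0)$.
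\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of theorem \ref{main}]
By propositions \ref{lie} and \ref{smooth}, the map $p\mapsto[p]$ is an isomorphism
$P\to\ev^*\hat K$. So $\ev^*$ is essentially surjective.

A morphism of gerbes is a trivialization of their difference. To treat 1-morphisms,
it thus suffices to consider a central extension of Lie groups $\hat K$ and a
trivialization of $\ev^*\hat K$. This is a Lie functor $s:\Gamma\to B\hat K$ lifting
$\ev$. On $H$ we compare $s$ with the homomorphism that sends all translations to $1$
and $D$ to a fixed lift. The difference is a 1-cocycle with values in
$C^\infty(\R^n,A)$. By lemma \ref{homothety}, after applying a 2-isomorphism we may
assume that $s$ is trivial on translations. It is then determined by a homomorphism
$\Pi\to\hat K$. Its restriction to $U$ takes values in $A$ and is $D$-invariant, so
it is trivial by lemma \ref{abel}. Hence $s=\chi\circ\ev$ for an abstract splitting
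$\chi:K\to\hat K$. Every smooth curve in $K$ is locally of the form $k\circ\gamma$,
so $\chi$ is smooth by Boman's theorem. Thus $\ev^*$ is essentially surjective on
1-morphisms.

Finally, a 2-morphism between two pulled back 1-morphisms is a translation invariant
function $\R^n\to A$. It is constant, so it comes from a unique 2-morphism over $BK$.
\end{proof}

\section{Proof of theorem \ref{higher}}\label{sec:higher}

For $K=\GL_n(\R)\times\R$, a local automorphism is a local diffeomorphism together
with a real function. These functions form a 1-cocycle $u$ on $\Gamma$ with values in
$\Omega^0$. The cup product $u\cup(\rmd u)^n$ is an $(n+1)$-cocycle with values in
$\Omega^n$, and it is closed because $\Omega^{n+1}=0$ on $\R^n$. Through the de Rham
resolution it defines a class
$$\omega\in H^{2n+1}(\Gamma,\R)$$
with constant coefficients. Any $\Q$-linear map $\varphi:\R\to\R$ gives another class
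$\varphi_*\omega$. Let $\mathcal G_\varphi\in H^{2n+1}(\Gamma,\underline{\Ue})$ be its
image under $\R\to\R/\Z\to\underline{\Ue}$. We evaluate these classes on an arithmetic
nilmanifold.

Let $N$ be the Heisenberg group of the automorphisms given by the diffeomorphism
$x\mapsto x+a$ and the function $b\cdot x+c$. In the coordinates
$(a,b,c)\in\R^n\times\R^n\times\R$ its product is
$$(a',b',c')(a,b,c)=(a+a',\ b+b',\ c+c'+b'\cdot a)\ .$$
Let $\Lambda\subset N$ be the subgroup with coordinates in $\Z[\sqrt2]$. The inclusion
and its Galois conjugate embed $\Lambda$ as a cocompact lattice in $N\times N$. The
quotient $X=\Lambda\backslash(N\times N)$ is a closed oriented aspherical manifold.
Let $\nu_1$ and $\nu_2$ be the closed $(2n+1)$-forms on $X$ given by
$\rmd a\,\rmd b\,\rmd c$ on the two factors.

The total complex $C$ of group cochains $C^*(\Lambda,\Omega^*(N\times N))$ is a
differential graded algebra that computes $H^*(X,\R)=H^*(\Lambda,\R)$. We denote its
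differential by $\mathbf d$. The coordinate $a$ of the first factor is a
$\Lambda$-equivariant map to $\R^n$, so cochains on $\Gamma$ pull back to $C$. Let
$F^p\subset C$ be the differential ideal generated by the $p$-fold products of the
forms $\rmd a_i$ of the first factor. Then $F^{n+1}=0$ and $\nu_1\in F^n$.

\begin{Lemma}\label{heis}
The class $\omega$ restricts to $\pm n!\,[\nu_1]\in H^{2n+1}(\Lambda,\R)$. If
$\varphi$ restricts on $\Q(\sqrt2)$ to $t$ times Galois conjugation, where $t\in\R$,
then $\varphi_*\omega$ restricts to $\pm n!\,t\,[\nu_2]$.
\end{Lemma}

\begin{proof}
On the first factor, the form $\theta=\rmd c-b\cdot\rmd a$ is invariant, and the group
coboundary of the function $c$ is $u$. So $u+\theta=\mathbf dc-b\cdot\rmd a$. It
follows that $[u]=-[\theta]$ in $H^1(C/F^1)$, and hence that
$[\mathbf du]=-[\rmd\theta]$ in $H^2(F^1)$. Since $F^{n+1}=0$, the product
$H^1(C/F^1)\otimes H^2(F^1)^{\otimes n}\to H^{2n+1}(C)$ is well defined. Therefore
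$\omega$ restricts to $\pm[\theta\wedge(\rmd\theta)^n]=\pm n!\,[\nu_1]$.

Left translations of $N$ are affine in our coordinates. So $[\nu_1]$ is represented by
the group cocycle that assigns to $2n+2$ elements of $\Lambda$ the signed volume of the
straight simplex they span. This volume lies in $\Q(\sqrt2)$, and its Galois conjugate
is the corresponding cocycle for $[\nu_2]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{higher}]
On the action groupoid $\R^n/\!/\Lambda$, the functor $\ev$ factors through $B\R$. The
differentiable cohomology $H^q(B\R,\underline{\Ue})$ vanishes for $q\ge2$. So every
class of degree $2n+1$ that is pulled back from $BK$ restricts to zero in
$H^{2n+1}\big(\Lambda,C^\infty(\R^n,\Ue)\big)$.

Let $\varphi$ and $t$ be as in lemma \ref{heis}, and suppose that $\mathcal G_\varphi$
restricts to zero there. By the exponential sequence, there is an integral class $z$
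such that $n!\,t\,[\nu_2]-z$ vanishes in $H^{2n+1}(\Lambda,C^\infty(\R^n))$, and hence
in $H^{2n+1}(C/F^1)$. Its product with $\nu_1\in F^n$ is then zero, so
$$n!\,t\int_X\nu_2\wedge\nu_1=\big\langle z\cup[\nu_1],\,[X]\big\rangle\ .$$
The integral on the left is not zero, and there are only countably many classes $z$.
For all but countably many $t$, the natural $2n$-gerbe $\mathcal G_\varphi$ is
therefore not pulled back from $BK$.
\end{proof}

\end{document}
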